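# A universal mass gap for spin-2 excitations in Gaiotto–Maldacena solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the unprotected spin-2 spectrum of the type-IIA Gaiotto–Maldacena solutions for arbitrary linear quivers. For every finite quiver, the lightest massive graviton without R-charge satisfies $1/4\le M^2<5.6$ in AdS units. The number of gravitons with $M^2<1/2$ is bounded independently of the quiver. The value $1/2$ is optimal: when the non-Abelian T-dual of $AdS_5\times S^5$ is completed by flavour branes, the masses fill $[1/2,\infty)$ as the quiver grows. For semi-infinite quivers of bounded rank we find the exact bottom of the spectrum at every R-charge. It lies strictly above the known lower bound.

## 1 Introduction and summary of results

The Gaiotto–Maldacena (GM) solutions [1] are dual to four-dimensional $\mathcal N=2$ conformal linear quivers. Their spin-2 fluctuations obey a scalar wave equation [2], which was studied by Itsios, Penín and Zacarías [3] and by Chen, Gutperle and Uhlemann [4]. For $SU(2)$ spin $\ell$ and $U(1)$ momentum $m$, these authors found

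$$M^2\ \ge\ M^2_{\ell m}:=(2\ell+|m|)(2\ell+|m|+4). \tag{1.1}$$

Short multiplets saturate this bound. It gives $M^2\ge5$ for charged modes, but only $M^2\ge0$ for the singlets, $\ell=m=0$. Unprotected masses have been computed in separable examples: the Abelian and non-Abelian T-duals of $AdS_5\times S^5$ [3], their deformations [5], and the Maldacena–Núñez solution [6].

Whether a GM quiver can have an arbitrarily light massive graviton is left open by (1.1). Such gravitons occur in $AdS_4$ quivers [7], for M5-branes on degenerating surfaces [8], and for M5-branes on a disc [9]. They also appear in the non-Abelian T-dual (NATD) with the hard cut-off of [3]. The lower bound of [8] involves a Cheeger constant that depends on the background, while the uniform bounds of [9] are upper bounds. We know of no earlier positive lower bound that is independent of the quiver.

We consider the backgrounds (2.1) below, which are the generic solutions discussed in [3]. Let $0=M_0^2<M_1^2\le M_2^2\le\dots$ be their singlet masses. We prove three statements.

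**(I)** For every finite quiver,

$$\frac14\ \le\ M_1^2\ \le\ \frac{2}{1-27\pi^4/4096}<5.6 . \tag{1.2}$$

In particular, every massive graviton has $M^2\ge1/4$.

**(II)** There is an integer $k_0$, independent of the quiver, such that

$$\inf_{\rm quivers}M_k^2=\frac12\qquad\text{for all }k\ge k_0 . \tag{1.3}$$

In the flavour-completed NATD solution, every $M^2\ge1/2$ is a limit of singlet masses as the quiver grows. The lower bound in (1.2) is therefore within a factor of two of the best possible.

**(III)** For every semi-infinite quiver of bounded rank, the spectrum in the sector $(\ell,m)$ starts exactly at

$$M^2=M^2_{\ell m}+\tfrac12\,(2|m|+1)^2 . \tag{1.4}$$

The main step is to rewrite the singlet equation on $\mathbb R^2\times S^3$, where every quiver becomes a positive superposition of rotated copies of one kernel. This yields estimates that hold for all quivers. We combine a supersolution with a rank-one lower bound on a Green function, an idea borrowed from the drift and minorization method for Markov chains [10].

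Sections 2 and 3 set up the problem, and section 4 proves (I)–(III). Section 5 translates the results to field theory, and section 6 states their limits. Appendices A and B contain the estimates.

## 2 Gaiotto–Maldacena solutions

A GM background is a warped product of $AdS_5$, a two-sphere and a circle $\beta$ over the strip $\sigma\ge0$, $0\le\eta\le\eta_*$. It is fixed by a solution of $\ddot V+\sigma^2V''=0$, where a dot is $\sigma\partial_\sigma$ and a prime is $\partial_\eta$. The rank function $\lambda=\dot V|_{\sigma=0}$ vanishes at both ends and obeys $-\lambda''=\sum_jN_j\delta(\eta-\eta_j)$, with $N_j>0$ flavours at $\eta_j$.

The masses are unchanged by rescaling $V$ or by a common rescaling of $(\sigma,\eta)$; see (3.1). We therefore set $\eta_*=\pi$ and $c_1=1$ in the solution of [11, 12]:

$$V=-\sum_{n\ge1}c_nK_0(n\sigma)\sin n\eta,\qquad n^2c_n=\frac2\pi\sum_jN_j\sin n\eta_j . \tag{2.1}$$

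Regard $\sigma$ as the radius in an auxiliary $\mathbb R^2$ and $\eta$ as the polar angle on a unit $S^3$. Integrals on $X=\mathbb R^2\times S^3$ use $d^2x/2\pi$ times the probability measure on $S^3$. Define

$$s=\frac{\dot V}{\sin\eta},\qquad v=\frac{V''}{\sin\eta},\qquad w=\frac vs,\qquad H=1-\nabla_X^2 .$$

The Bessel equations give

$$Hs=2v,\qquad \partial_\sigma s=-\sigma v,\qquad \int_{S^3}v=K_0(\sigma). \tag{2.2}$$

Let $\mu$ be the measure on $S^3$ that spreads the weight $\frac2\pi N_j\sin\eta_j$ uniformly over each two-sphere $\eta=\eta_j$. Its total mass is $c_1=1$. Write $\theta$ for the distance on $S^3$ to the integration point, and $\chi_n(\theta)=\sin n\theta/\sin\theta$. The average of $\chi_n(\theta)$ over the $j$-th sphere is $\chi_n(\eta)\chi_n(\eta_j)/n$, so $\int\chi_n(\theta)\,d\mu=nc_n\chi_n(\eta)$.

With $R=\sqrt{\sigma^2+y^2}$ and $D=\cosh R-\cos\theta$, one has

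$$\sigma K_1(n\sigma)=\int_0^\infty e^{-nR}\,dy,\qquad \sum_{n\ge1}e^{-nR}\chi_n(\theta)=\frac1{2D}.$$

Hence

$$s=\int d\mu\int_0^\infty\frac{dy}{2D},\qquad v=\int d\mu\;G(\sigma,\theta),\qquad G=\int_0^\infty\frac{\sinh R}{2RD^2}\,dy . \tag{2.3}$$

The kernel $G=\sum_n nK_0(n\sigma)\chi_n(\theta)$ is the Green function of $H$. For each quiver, $s$ is positive, bounded and Lipschitz. The function $v$ has only Coulomb singularities, at the flavour branes.

## 3 Metric perturbations

Take a transverse traceless perturbation along $AdS_5$ with internal profile $\sigma^{|m|}\dot V^{\ell}\,\phi(\sigma,\eta)\,e^{im\beta}\mathcal Y_\ell$, where $\mathcal Y_\ell$ is a spherical harmonic. The wave equation of [3, 4] becomes (eq. (3.10) of [4])

$$-2\,\partial_a(\varrho\,\partial_a\phi)=(M^2-M_{\ell m}^2)\,\varrho\, w\,\phi,\qquad \varrho=\sigma^{2|m|+1}\dot V^{2\ell+2}, \tag{3.1}$$

with $a=\sigma,\eta$. Admissible modes have finite norm $\int\varrho w\phi^2$ and finite kinetic term $\int\varrho|\partial\phi|^2$. Positivity of the latter is the bound (1.1).

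For singlets put $g=s\phi$. By (2.2),

$$\int_X s^2|\nabla\phi|^2=\langle g,Hg\rangle-2\int_Xwg^2,\qquad Hg=\Big(2+\frac{M^2}2\Big)wg . \tag{3.2}$$

The admissible modes are the $SO(2)\times SO(3)$-invariant functions in the Sobolev space $H^1(X)$. Indeed, $w$ is of order $1/\sigma$ at infinity by (A.2), so the norm controls the error made in cutting off a mode at large $\sigma$. Since $w$ decays and has only Coulomb singularities, $\int wg^2$ is a compact form on $H^1(X)$. The spectrum is thus discrete and given by the min-max principle. The massless graviton is $g=s$.

Appendix A proves that, for every quiver,

$$|\nabla s|^2\le\big(s+\tfrac12\big)v,\qquad s^2\le\tfrac{\pi^2}{8}\,v<\tfrac54\,v . \tag{3.3}$$

Let $\Psi(s)=sF(s)$ be convex, with primes on $\Psi$ and $F$ denoting $d/ds$. Then (2.2) and (3.3) give

$$H\Psi(s)=2v\Psi'-\Psi''|\nabla s|^2-s^2F'\ \ge\ v\Big[2F-s\big(s+\tfrac12\big)F''-F'\Big]-s^2F' . \tag{3.4}$$

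## 4 The spin-2 spectrum

### 4.1 Lower bound on the gap

Set $v_*(\sigma)=G(\sigma,\pi)$ and $h=v_*/v_*(0)$. On invariant functions, $H^{-1}$ acts by the kernel $\bar G$ obtained by averaging $G$ over the relative angle in $\mathbb R^2$. Appendix A shows that

$$\tilde G:=\bar G-\frac{v_*(\sigma)v_*(\sigma')}{v_*(0)}\ \ge\ 0\qquad\text{pointwise}. \tag{4.1}$$

Suppose that a bounded invariant function $g_0$ satisfies

$$f:=Hg_0>0,\qquad f\ge\Lambda w\,(g_0-\kappa h),\qquad \kappa:=\int_Xv_*f . \tag{4.2}$$

We claim that $2+M_1^2/2\ge\Lambda$.

Since $g_0$ is bounded, $\bar Gf=g_0$. Hence $\tilde Gf=g_0-\kappa h\le f/(\Lambda w)$. Take a smooth, compactly supported, invariant $g$ with $\int v_*wg=0$, and put $\psi=wg$. We have

$$2\psi(x)\psi(x')\le\psi(x)^2\frac{f(x')}{f(x)}+\psi(x')^2\frac{f(x)}{f(x')} .$$

Integrating against the non-negative kernel $\tilde G$ (the Schur test) gives

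$$\langle\psi,H^{-1}\psi\rangle=\langle\psi,\tilde G\psi\rangle\le\int\psi^2\,\frac{\tilde Gf}{f}\le\frac1\Lambda\int wg^2 .$$

By Cauchy–Schwarz, $(\int wg^2)^2\le\langle g,Hg\rangle\langle\psi,H^{-1}\psi\rangle$. Thus $\langle g,Hg\rangle\ge\Lambda\int wg^2$ under a single linear constraint, and min-max proves the claim.

Now choose $\Lambda=17/8$ and $g_0=sF(s)+\gamma$, with $\gamma=2\cdot10^{-4}$ and

$$F=\frac{13}{12}\quad\big(s\le\tfrac12\big),\qquad F=x^{1/6}+\frac1{12x^2}\quad\big(x:=s+\tfrac12\ge1\big). \tag{4.3}$$

The derivative $F'$ is Lipschitz and non-negative. The function $sF$ is convex, because for $x\ge1$

$$(sF)''=\tfrac7{36}x^{-5/6}+\tfrac5{72}x^{-11/6}+\tfrac16x^{-3}-\tfrac14x^{-4}>0 .$$

Equations (3.3) and (3.4) give, almost everywhere,

$$f\ge v\,(2F-\mathcal DF)+\gamma,\qquad \mathcal DF:=s\big(s+\tfrac12\big)F''+\tfrac94F' .$$

Appendix A also shows that $Hv_*\ge0$ and $J:=\int_0^\infty\sigma v_*K_0\,d\sigma>0.1246$. Since $g_0\ge\frac{13}{12}s$,

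$$\kappa=\langle Hv_*,g_0\rangle\ge\tfrac{13}{12}\langle v_*,Hs\rangle=\tfrac{13}6J,\qquad\text{so}\qquad\Lambda\kappa>0.57 .$$

The conditions (4.2) therefore follow from $\mathcal DF<2F$ and

$$C(s):=s\Big(\mathcal DF+\frac F8\Big)\ \le\ 0.57\,h(\sigma)+\gamma\Big(\frac1w-\frac{17}8\Big). \tag{4.4}$$

Both are proved in appendix B. We conclude that $M_1^2\ge2(\Lambda-2)=1/4$.

### 4.2 Upper bound on the gap

Use the trial function $\phi=\sigma$, and let $Z_p=\sum_nc_n^2n^{-p}$. The norm has density $\varrho w=-\frac12\partial_\sigma\dot V^2$. We integrate by parts and use

$$\int_0^\infty t^2K_1^2\,dt=\frac{3\pi^2}{32},\qquad\int_0^\infty t^3K_1^2\,dt=\frac23 .$$

Up to a common factor $\pi/2$, this gives

$$\int\varrho w=\frac{Z_0}2,\qquad\int\varrho w\,\sigma=\frac{3\pi^2}{64}Z_1,\qquad\int\varrho w\,\sigma^2=\int\varrho=\frac23Z_2 .$$

After projecting out the constant mode, the Rayleigh quotient yields

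$$M_1^2\le2\Big(1-\frac{27\pi^4}{4096}\,\frac{Z_1^2}{Z_0Z_2}\Big)^{-1}.$$

Since $Z_1^2\le Z_0Z_2$, this completes the proof of (I).

### 4.3 The threshold $M^2=1/2$

We first construct a supersolution with $M^2=1/2$ near the axis. By (A.1), there is a quiver-independent $\sigma_0$ such that $s\ge0.45$ for $\sigma\le\sigma_0$. In this subsection take

$$F=s^{1/2}-\tfrac25s^{-1/2}-\tfrac1{80}s^{-3/2}.$$

For $s\ge0.45$, the function $\Psi=sF$ is positive, increasing and convex, and $A:=\sup s\Psi'/\Psi$ is finite. Direct substitution gives

$$s\big(s+\tfrac12\big)F''+F'+\tfrac14F=-\tfrac1{40}s^{-1/2}-\tfrac3{640}s^{-5/2}.$$

Put $g_0=\Psi(s)e^{-A\sigma^2}$. From (3.4), $\Psi\le s^{3/2}$ and $\partial_\sigma s=-\sigma v$, we obtain

$$\frac{Hg_0}{g_0}\ \ge\ \frac94w+w\Big(\frac1{40s}-4A^2\sigma^2\Big)+3A-4A^2\sigma^2 .$$

By (A.1), $\sigma s\le\pi/2$. After decreasing $\sigma_0$, still independently of the quiver, we therefore have $Hg_0\ge\frac94wg_0$ for $\sigma\le\sigma_0$.

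Expand $\int_{\sigma<\sigma_0}g_0^2|\nabla(g/g_0)|^2\ge0$ and integrate by parts. The boundary term involves $|\partial_\sigma\ln g_0|\le A\sigma(w+2)$, which at $\sigma_0$ is at most a universal constant $C_0$ by (A.2). Using (A.2) in the exterior as well, we find

$$\langle g,Hg\rangle-\frac94\int wg^2\ \ge\int_{\sigma>\sigma_0}\Big(|\nabla g|^2+g^2-\frac{9\coth(\sigma/2)}{4\sigma}\,g^2\Big)-C_0\int_{\sigma=\sigma_0}g^2 .$$

The right-hand side does not depend on the quiver. It is the squared $H^1$ norm on the exterior minus a compact form, so it is non-negative on a subspace of some finite codimension $k_0$. By min-max, $M_k^2\ge1/2$ for all $k\ge k_0$ and all quivers.

### 4.4 The completed NATD case

Following [13], end the NATD quiver with flavours at its $P$-th node:

$$\lambda\propto\min\big(\eta,\;P(P+1-\eta)\big),\qquad \eta_*=P+1 .$$

After rescaling, $\mu$ tends to a point mass at a pole of $S^3$ as $P\to\infty$. Let $r$ be the distance in $X$ from that pole at $\sigma=0$. By (2.3), $s$ and $v$ converge locally uniformly on $r>0$. Substituting $y=rt$ shows that their limits behave as $\pi/(2r)$ and $\pi/(2r^3)$ when $r\to0$. The limit of $w$ therefore obeys $r^2w\to1$.

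Fix a real $\nu$ and a non-zero smooth $\zeta$ supported in $(-2,-1)$, and set

$$g=r^{-3/2+i\nu}\,\zeta\big(T^{-1}\ln r\big).$$

On functions of $r$ we have $\nabla^2=\partial_r^2+\big(4/r+O(r)\big)\partial_r$. On the support of $g$ it follows that

$$r^2Hg=\big(\tfrac94+\nu^2\big)g+O(T^{-1})\,r^{-3/2}.$$

Send first $P$ and then $T$ to infinity. In the norm of $L^2(w)$,

$$\big\|w^{-1}Hg-\big(\tfrac94+\nu^2\big)g\big\|\big/\|g\|\to0 .$$

The operator $w^{-1}H$ is self-adjoint in $L^2(w)$, so the distance from $\frac12+2\nu^2$ to the mass spectrum tends to zero. Taking $k$ distinct small values of $\nu$ gives $\limsup_{P\to\infty}M_k^2\le1/2$ for every $k$. Together with section 4.3, this proves (II).

The hard cut-off at $\rho=\rho_*$ behaves differently. Its singlet equation [3] has weight $\sin\alpha\cos^3\alpha$ and potential $\frac{n^2}4\cos^2\alpha$, with $n=\pi j/\rho_*$ and $j=1,2,\dots$. A constant trial function gives $0<M^2\le\pi^2j^2/(6\rho_*^2)$ for the lowest mode at each $j$. A whole tower thus becomes massless as $\rho_*\to\infty$. By (I), no completion of the form (2.1) has such a tower.

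### 4.5 Semi-infinite quivers

A semi-infinite quiver of bounded rank has $\lambda=\sum_jN_j\min(\eta,\eta_j)$, with finitely many terms. Its potential is [1]

$$\dot V=\sum_jN_ju_j,\qquad u_j=\frac{r_+-r_-}2=\frac{2\eta\eta_j}{r_++r_-},\qquad r_\pm=\sqrt{\sigma^2+(\eta\pm\eta_j)^2}.$$

The term $u_j$ contributes $N_ju_j/(r_+r_-)$ to $V''$. Since $|\partial r_\pm|=1$, each term obeys

$$\Big|\partial\ln\frac{u_j}\eta\Big|^2\le\frac4{(r_++r_-)^2}\le\frac1{r_+r_-},\qquad |\partial u_j|^2=\frac{u_j\,\partial_\eta u_j}\eta .$$

The second relation says that the gradients of $r_+-r_-$ and $r_++r_-$ are orthogonal.

Put $\xi=-\partial\ln(\dot V/\eta)$. Applying Cauchy–Schwarz to the sums over $j$ gives $|\xi|^2\le w$ and $|\partial\dot V|^2\le\dot V\dot V'/\eta$. The latter is equivalent to $\xi\cdot\partial\dot V\ge0$. The Laplace equation gives $\partial_a(\sigma\partial_a\dot V)=-2\sigma V''$ and $\xi_\sigma=\sigma w$. Hence

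$$\varrho^{-1}\partial_a(\varrho\,\xi_a)=2w-|\xi|^2+2|m|w+2\ell\,\xi\cdot\partial\ln\dot V\ \ge\ (2|m|+1)\,w .$$

Expand $\int\varrho\,|\partial\phi+q\xi\phi|^2\ge0$ with $q=|m|+\frac12$, for $\phi$ of bounded support. There are no boundary terms, since $\xi$ is bounded and $\varrho$ vanishes on both axes. We obtain

$$\int\varrho\,|\partial\phi|^2\ \ge\ \big(|m|+\tfrac12\big)^2\int\varrho w\,\phi^2 . \tag{4.5}$$

At large $r=\sqrt{\sigma^2+\eta^2}$ we have $r\dot V/\eta\to\lambda(\infty)$ and $r^2w\to1$, uniformly in the angle. A cut-off in $r$ therefore extends (4.5) to all admissible $\phi$. The trial functions $\phi=r^{-q}\zeta(-T^{-1}\ln r)$ saturate it as $T\to\infty$. By (3.1), this proves (III).

## 5 Comments on the field theory interpretation

A graviton of mass $M$ is dual to a spin-2 operator of dimension $\Delta=2+\sqrt{4+M^2}$. In the supergravity approximation, (I) says that the first R-neutral single-trace spin-2 operator above the stress tensor satisfies

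$$2+\frac{\sqrt{17}}2\ \le\ \Delta\ <\ 5.1 .$$

No choice of ranks or flavours in (2.1) produces a second stress tensor that becomes conserved in the long-quiver limit. In the completed NATD quivers, the dimensions instead fill the half-line $\Delta\ge2+3/\sqrt2$.

This threshold has a geometric origin. With one flavour stack, the solution of section 4.5 is locally the Maldacena–Núñez solution [1], whose masses are governed by Laplacians on a hyperbolic surface [6, 8]. There $M^2=1/2$ corresponds to the bottom, $1/4$, of the spectrum of the hyperbolic plane. Statement (III) shows that the threshold persists for any number of stacks. Statement (II) resembles the theorem of Otal and Rosas [14] that $\lambda_{2g-2}>1/4$ on closed hyperbolic surfaces of genus $g$.

## 6 Discussion

We have shown that the massless graviton of a GM quiver is isolated by a gap that is independent of the quiver. We have also found the optimal threshold below which only a bounded number of gravitons can lie.

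We have not determined the optimal constant for the first massive mode: our results give $1/4\le\inf M_1^2\le1/2$. We have not computed $k_0$ either. Proving $k_0=1$ would close this interval.

All statements concern the two-derivative type-IIA wave equation. They do not cover modes with D0-brane charge, or the backgrounds of [12] with several NS5 stacks. A uniform gap above the *charged* short multiplets of finite quivers also remains open.

## A Useful formulas

### A.1 Estimates on the background

The following estimates hold for any probability measure $\mu$ in (2.3). We write $\iint$ for $\int d\mu\int_0^\infty dy$.

Let $s_*(\sigma)=\int_0^\infty dy/(4\cosh^2\frac R2)$, which is continuous with $s_*(0)=\frac12$. We have $2\sinh^2\frac R2\le D\le2\cosh^2\frac R2$ and $4\sinh^2\frac R2\ge R^2+R^4/12$. Therefore

$$s_*\le s\le s_*\coth^2\frac\sigma2,\qquad s\le\frac\pi2\Big(\frac1\sigma-\frac1{\sqrt{\sigma^2+12}}\Big)\le\frac{3\pi}{\sigma^3}. \tag{A.1}$$

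Let $\omega=\sinh R/(RD)$, and let $\langle\cdot\rangle$ be the average with weight $d\mu\,dy/(2Ds)$. Then $\langle\omega\rangle=w$, and integration by parts in $y$ gives $\langle y^2\omega\rangle=1$. Moreover,

$$\frac1{\sqrt{R^2+4}}\le\frac{\tanh(R/2)}R\le\omega\le\frac{\coth(R/2)}R .$$

Using $1/w\le\langle1/\omega\rangle\le\langle(R^2+4)\omega\rangle$, we find

$$w\le\frac{\coth(\sigma/2)}\sigma,\qquad(\sigma^2+4)w^2+w\ge1 . \tag{A.2}$$

Cauchy–Schwarz gives $s^2\le v\iint R/(2\sinh R)$. The integrand decreases in $R$, so the integral is at most its value $\pi^2/8$ at $\sigma=0$. This is the second inequality in (3.3).

For the first, Cauchy–Schwarz gives

$$\frac{|\nabla s|^2}v\le\iint\frac1{2D^2}\Big(\sigma^2\frac{\sinh R}R+\frac{R\sin^2\theta}{\sinh R}\Big).$$

Add $s=\iint y^2\sinh R/(2RD^2)$, subtract $2s=\iint1/D$, and use $\sinh^2R+\sin^2\theta=D(2\cosh R-D)$. The result is

$$\frac{|\nabla s|^2}v-s\le\iint\Big(\frac{R\coth R-1}D-\frac R{2\sinh R}\Big)\le\frac12\int_0^\infty b(R/2)\,dy,\qquad b(t)=\frac{t\cosh t-\sinh t}{\sinh^3t}.$$

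The last step uses $D\ge\cosh R-1$. The numerator and denominator of $b$ vanish at zero, and the ratio of their derivatives, $t/(3\sinh t\cosh t)$, decreases. Thus $b$ decreases, and the right-hand side is at most

$$\int_0^\infty b(t)\,dt=\frac12\Big[\coth t-\frac t{\sinh^2t}\Big]_0^\infty=\frac12 .$$

This proves (3.3). Its flat-space counterpart says that the metric $s^4dx^2$ on $\mathbb R^5$ has non-negative scalar curvature, a property familiar from the study of $Q$-curvature [15].

### A.2 The Green function

By (2.3), $G(\sigma,\theta)\ge v_*(\sigma)$. The minimum is at $\theta=\pi$, where $HG=0$. Hence $Hv_*=\nabla^2_{S^3}G|_{\theta=\pi}\ge0$.

The function

$$\cosh^{-2}(R/2)=\prod_{n\ \rm odd}\Big(1+\frac{R^2}{n^2\pi^2}\Big)^{-2}$$

is completely monotone in $R^2$. So $s_*$ and $v_*=-2\,ds_*/d(\sigma^2)$ are completely monotone in $\sigma^2$. By Bernstein's theorem, $h=\int e^{-t\sigma^2}d\tau(t)$ for a probability measure $\tau$.

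The angular average of $e^{-t|x-x'|^2}$ is at least $e^{-t\sigma^2}e^{-t\sigma'^2}$. Both factors decrease in $t$, so Chebyshev's integral inequality gives $\bar G\ge v_*(0)h(\sigma)h(\sigma')$. This is (4.1).

On $S^3$, the Green function of $p^2+1-\nabla^2$ is $\pi\sinh\big(p(\pi-\theta)\big)/(2\sinh\pi p\,\sin\theta)$. Therefore

$$v_*(\sigma)=\int_0^\infty\frac{\pi p^2J_0(p\sigma)}{2\sinh\pi p}\,dp=\frac2{\pi^2}\sum_{n\ \rm odd}\frac1{n^3}-\frac{6\sigma^2}{\pi^4}\sum_{n\ \rm odd}\frac1{n^5}+O(\sigma^4).$$

In particular $\int t\,d\tau\le3/\pi^2$. With Jensen's inequality we obtain

$$v_*(0)<\tfrac14,\qquad h\ge e^{-3\sigma^2/\pi^2}. \tag{A.3}$$

Finally, $\int_0^\infty\sigma K_0J_0(p\sigma)\,d\sigma=1/(1+p^2)$. With $t_p=\tanh(\pi p/2)$ one has

$$\int_0^\infty\frac{p\,t_p\,dp}{\sinh\pi p}=\frac{2\ln2}{\pi^2},\qquad\int_0^\infty\frac{(1+p^2)\,t_p^2\,dp}{\sinh\pi p}=\frac{\pi^2+8\ln2}{2\pi^3}.$$

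Cauchy–Schwarz then gives

$$J=\frac\pi2\int_0^\infty\frac{p^2\,dp}{(1+p^2)\sinh\pi p}\ \ge\ \frac{4\ln^22}{\pi^2+8\ln2}>0.1246 .$$

## B Proof of the inequality (4.4)

Throughout, $F$ is the function (4.3), and $\frac{17}8\gamma<0.0005$.

**The region $s\ge1/2$.** By (A.1), $\sigma<1.8$ here, and then $s\le\frac\pi{2\sigma}-0.4$. With $x=s+\frac12$, equations (A.3) and (4.3) give

$$h\ge\frac sx\,\Xi(x),\qquad \Xi=\frac{2x}{2x-1}\exp\Big(-\frac3{4(x-0.1)^2}\Big),$$

$$C=\frac sx\,B(x),\qquad B=\frac{x^{1/6}(32-x)}{72}+\frac{49x-60}{96x^2}.$$

The two terms of $B$ increase up to $x=32/7$ and $x=120/49$ respectively, and decrease afterwards. On $[2,8]$ we bound $B$ by the sum of their maxima. On the other intervals below, $B$ is monotone.

The derivative of $\Xi$ has the sign of $-2z^3+6z^2-1.8z-0.24$, where $z=x-0.1$. This cubic has at most two positive roots. It is negative at $z=0$ and positive at $z=0.9$. So on $x\ge1$ the function $\Xi$ first increases and then decreases to $1$, and its infimum on any interval is at an endpoint. Evaluating these elementary expressions gives:

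| $x$ | $[1,1.2]$ | $[1.2,1.5]$ | $[1.5,2]$ | $[2,8]$ | $[8,\infty)$ |
|---|---|---|---|---|---|
| $B\le$ | 0.433 | 0.516 | 0.567 | 0.595 | 0.526 |
| $\Xi\ge$ | 0.79 | 0.92 | 1.02 | 1.05 | 1 |

In every column $0.57\,\Xi-B\ge0.003$. Since $s/x\ge\frac12$, we get $0.57h-C\ge0.0015$, which proves (4.4) in this region. Also $\mathcal DF\le B/x<0.6<2F$.

**The region $s<1/2$.** Here $\mathcal DF=0$ and $C=13s/96<0.068$. There are three ranges of $\sigma$.

- For $\sigma\le2.6$, (A.3) gives $0.57h>0.073$, which suffices.
- For $2.6\le\sigma\le10$, (A.2) gives $1/w\ge2.6\tanh1.3>17/8$, so the last term of (4.4) is positive. Applied to a point mass at $\theta=\pi$, (A.2) also gives $s_*\le11v_*$. By (A.1) and (A.3), $s\le1.35\cdot11\,h/4$. Hence $C<0.51h$.
- For $\sigma\ge10$, (A.1) gives $C<0.0013$, while (A.2) gives $\gamma(1/w-17/8)>0.0015$.

This proves (4.4) everywhere.
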